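\documentclass[aps, pra, preprint, amsmath, amssymb]{revtex4-2}

\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\add}{a_{dd}}

\begin{document}

\title{A faceting transition in immiscible dipolar Bose-Bose mixtures of Dysprosium isotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Abstract}
We show that the miscible-immiscible transition of two condensates with equal dipoles can be followed by a second transition, at which tilted walls between them break into facets. We use three-dimensional Gross-Pitaevskii theory, with equal intraspecies scattering lengths $a$ larger than the dipolar length $\add$. For weak segregation and $a$ close to $\add$, we determine the leading anisotropy of the wall tension without any assumption on the shape of the wall. Facets appear at the interspecies scattering length $a_{12}=a+16(a-\add)^2/(9\add)$. Away from this limit, we prove faceting in an explicit range of $a_{12}$ for every $a<1.28\,\add$.

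\section{Introduction}
Mixtures of magnetic lanthanide atoms combine the anisotropic dipole-dipole interaction with the possibility of phase separation \cite{Chomaz,Trautmann}. Two experiments have recently condensed $^{162}$Dy and $^{164}$Dy together. D\"urbeck \emph{et al.} \cite{Duerbeck} inferred a miscible-immiscible transition from the relative displacement of the clouds, and left open how the dipoles shape the separated state. Nie \emph{et al.} \cite{Nie} imaged core-shell and side-by-side arrangements in the trap. On the theory side, interface patterns and alternating domains have been predicted for components with different dipole moments \cite{Saito,Wilson,Bland}. For equal dipoles and equal intraspecies scattering lengths, the dipoles drop out of the bulk miscibility threshold, and numerical studies of trapped gases find little effect on the transition \cite{Lee}. Both phases then have the same magnetization, so the ferrofluid mechanism of Ref.~\cite{Saito} is absent.

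In this work, we show that even in this symmetric case the dipoles produce a further transition inside the immiscible phase. The total density dips at a wall between the two condensates, and the dipolar energy of the dip depends on the orientation of the wall. When this dependence is strong enough, a tilted wall lowers its energy by forming a staircase. We obtain the threshold and both facet angles in a scaling limit close to the miscibility transition, and prove that no other three-dimensional structure does better at the order considered. We also give a sufficient condition for faceting that involves no small parameter. All results are analytical and concern mean-field theory.

The tension of planar nondipolar walls is well understood \cite{Malomed,AoChui,Barankov,Schaeybroeck,Indekeu}, and the general criterion for faceting is due to Herring \cite{Herring}. Zigzag walls are known in vector field theories \cite{Masoumi} and in micromagnetics, where Ignat and Moser proved their optimality in a reduced model \cite{IgnatMoser}. Our lower bounds combine Bogomolny's completion of the square \cite{Bogomolny} with a minimization for each direction in momentum space, an idea familiar from elastic microstructures \cite{Kohn}. To our knowledge, faceting has not been predicted before for a dipolar mixture.

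\section{Model and wall geometry}
We consider two condensates with the same mass $M$ and dipolar length $\add$, polarized along the vertical axis $z$. We take $a_{11}=a_{22}=a>\add$ and write $\delta=a_{12}-a$. The interaction energy is that of a single dipolar gas with density $n_1+n_2$, plus a term proportional to $\delta\,n_1n_2$. The mixture therefore separates for $\delta>0$ \cite{Lee}, which we assume from now on.

Let $n_0$ be the bulk density. We measure wave functions in units of $\sqrt{n_0}$, lengths in units of $\ell=(8\pi n_0\delta)^{-1/2}$, and tensions in units of $\hbar^2n_0/(2M\ell)$. Taking moduli does not raise the energy, so $\psi=(\psi_1,\psi_2)$ can be chosen real. With $n=|\psi|^2$, $m=n-1$ and $w=\psi_1\psi_2$, the grand potential relative to the bulk is
\begin{equation}
E=\int\Big(|\nabla\psi|^2+w^2+\frac A2m^2+\frac B2|\bm H|^2\Big)d^3r,
\qquad A=\frac{a-\add}{\delta},\quad B=\frac{3\add}{\delta}.
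\label{energy}
\end{equation}
Here $\bm H$ is the field of least $L^2$ norm that satisfies
\begin{equation}
\nabla\cdot(\bm H+m\,\bm e_z)=0 .
\label{maxwell}
\end{equation}
In momentum space, with $\hat{\bm k}=\bm k/k$, the last two terms of Eq.~\eqref{energy} equal $\frac12G(\hat{\bm k})|\tilde m|^2$, where
\begin{equation}
G(\hat{\bm k})=A+B\hat k_z^2=\frac{a+\add(3\hat k_z^2-1)}{\delta}
\end{equation}
is the usual contact plus dipolar kernel. Any other solution of Eq.~\eqref{maxwell} gives an upper bound on $E$.

A wall with mean normal $\bm\nu$ is a state that is periodic under a lattice of translations perpendicular to $\bm\nu$, and equals $(1,0)$ and $(0,1)$ on the two sides of some slab. The periods and the thickness of the slab are arbitrary, so corrugations, overhangs and detached bubbles are all allowed. The tension $\tau(\bm\nu)$ is the infimum of $E$ per unit area over all such states. We write $\bm\nu=(\cos\phi,0,-\sin\phi)$, so that $\phi$ is the tilt of the wall from the vertical.

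A planar wall depends only on $\zeta=\bm r\cdot\bm\nu$. Its minimal energy per area is $\sigma(G(\bm\nu))$, where
\begin{equation}
\sigma(G)=\inf\int\Big(|\psi'|^2+w^2+\frac G2m^2\Big)d\zeta .
\label{planar}
\end{equation}
This is the nondipolar problem with segregation parameter $K=1+1/G$. Trial profiles with exponential tails are allowed, since cutting the tails off costs arbitrarily little. Clearly $\tau\le\sigma$. We say that an orientation is \emph{faceted} if a staircase has lower energy than every planar wall.

The energy of a staircase obeys Herring's rule in spite of the long range of the interaction. If $\bm\nu=c_1\bm\nu_1+c_2\bm\nu_2$, with $c_i>0$ and unit vectors $\bm\nu_i$ in the $xz$ plane, then
\begin{equation}
\tau(\bm\nu)\le c_1\sigma(G(\bm\nu_1))+c_2\sigma(G(\bm\nu_2)).
\label{stair}
\end{equation}
To prove this, we take a zigzag of period $L$ whose facets have normals $\bm\nu_i$ and lengths $c_iL$. We place a nearly optimal planar profile on each facet and interpolate in discs of fixed size around the corners. Per period and unit length in $y$, the local terms take their planar values up to $O(1)$.

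For the dipolar term, consider one facet with tangent $\bm e$, normal $\bm\nu_i$ and coordinates $(s,\zeta)$. It contributes $\chi(s)m_i(\zeta)$ to $m$, where $\chi$ is a cutoff near its ends. For $R\ge1$, let $\bar m_i(\zeta)=m_i(\zeta/R)/R$ and $U(\zeta)=\int_{-\infty}^\zeta(m_i-\bar m_i)$. The function $U$ has compact support. The field
\begin{equation}
\bm H_i=-(\bm\nu_i\cdot\bm e_z)\,\chi m_i\,\bm\nu_i-(\bm e\cdot\bm e_z)\,(\chi\bar m_i\,\bm e+\chi'U\,\bm\nu_i)
\end{equation}
solves Eq.~\eqref{maxwell} for this contribution, because $\chi U'\bm e-\chi'U\bm\nu_i$ has zero divergence. The first term gives the planar dipolar energy. The squared norm of the second is $O(L/R)$ plus a constant that depends only on $R$ and the profile. For the remainder $m_0$ near the corners we use the field $-m_0\bm e_z$, of norm $O(1)$. Adding these fields and letting first $L\to\infty$ and then $R\to\infty$ gives Eq.~\eqref{stair}.

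\section{Interspecies walls at arbitrary coupling}
Vertical walls are always planar at their optimum. Indeed, dropping $\bm H$ and the tangential derivatives in Eq.~\eqref{energy} gives $\tau(\bm\nu)\ge\sigma(A)$ for every $\bm\nu$, and a planar wall attains this value at $\phi=0$.

For other orientations we need a lower bound that retains the dipoles. We define
\begin{equation}
\sigma_-(G)=\frac43\sqrt{\frac{G}{1+2G}} .
\end{equation}
We claim that every vector $\bm\xi$ with $|\bm\xi\cdot\hat{\bm k}|\le\sigma_-(G(\hat{\bm k}))$ for all $\hat{\bm k}$ gives the bound
\begin{equation}
\tau(\bm\nu)\ge\bm\xi\cdot\bm\nu .
\label{fourier}
\end{equation}
Let $u=\psi_1+\psi_2$, $v=\psi_2-\psi_1$ and $b=v^2-1=m-2w$. Then $|\nabla\psi|^2\ge\frac12|\nabla v|^2$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\frac G2|\tilde m|^2+|\tilde w|^2\ge\frac{G}{2(1+2G)}|\tilde b|^2 .
\end{equation}
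Each Fourier mode therefore contributes at least $\frac34\sigma_-(G)\,|\tilde b|\,|\widetilde{\nabla v}|$ to the energy. Since $\widetilde{\nabla v}$ is parallel to $\bm k$, Parseval's identity yields
\begin{equation}
E\ge-\frac34\int b\;\bm\xi\cdot\nabla v=\frac34\int\bm\xi\cdot\nabla\Big(v-\frac{v^3}{3}\Big).
\end{equation}
As $v$ runs from $-1$ to $1$, the right-hand side is $\bm\xi\cdot\bm\nu$ times the area. This proves Eq.~\eqref{fourier}.

A planar wall contains only $\hat{\bm k}=\pm\bm\nu$, so the same argument gives $\sigma\ge\sigma_-$. The trial profile $u=1$, $v=\tanh(\zeta/d)$, optimized over $d$, gives an upper bound:
\begin{equation}
\sigma_-(G)\le\sigma(G)\le\tfrac23\sqrt{G+\tfrac12}.
\label{sandwich}
\end{equation}
Both bounds equal $2/3$ at $G=1/2$, where this profile is the known exact solution for $K=3$ \cite{Malomed,Indekeu}.

The vector $\bm\xi=\sigma_-(A+B)\,\bm e_z$ is allowed in Eq.~\eqref{fourier}, because $\hat k_z^2(A+B)\le G(\hat{\bm k})\le A+B$. Horizontal and vertical walls thus satisfy
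\begin{equation}
\frac{\tau(\bm e_z)}{\tau(\bm e_x)}\ge2\sqrt{\frac{A+B}{(1+2A+2B)(A+1/2)}} .
\label{ratio}
\end{equation}

We can now state the faceting condition. \emph{If}
\begin{equation}
13\,\delta^2-14\,(2a+\add)\,\delta+52\,(a-\add)(a+2\add)<0,
\label{criterion}
\end{equation}
\emph{then the orientation $\phi_0$ defined by $3\add\sin^2\phi_0=\delta/2-(a-\add)$ is faceted.} This inequality has solutions $\delta>0$ whenever $\add<a<1.28\,\add$.

To prove this, we rewrite Eq.~\eqref{criterion} as
\begin{equation}
2A+B<\tfrac{13}{12}(1-2A)(2A+2B-1).
\label{criterion2}
\end{equation}
It implies $A<1/2<A+B$, so $\phi_0$ exists. At this angle $G=1/2$, and the best planar wall has tension exactly $2/3$. At nearby angles we put $G=(1+\kappa)/2$ and $x=\zeta/2$. Twice the functional in Eq.~\eqref{planar} becomes
\begin{equation}
\int\Big[\frac{u'^2+v'^2}{2}+\frac{(u^2-1)^2+(v^2-1)^2}{2}+\frac\kappa4(u^2+v^2-2)^2\Big]dx .
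\end{equation}
We insert $u=1+\alpha\kappa\sech^2x$ and $v=\tanh[(1+\beta\kappa)x]$. Using $\int\sech^4x\,dx=4/3$ and $\int\sech^6x\,dx=16/15$, we obtain
\begin{equation}
\frac43+\frac\kappa3+\kappa^2\Big(\frac{16\alpha^2}{5}-\frac{4\alpha}{3}+\frac{2\beta^2}{3}-\frac\beta3\Big)+O(\kappa^3).
\end{equation}
The choice $\alpha=5/24$, $\beta=1/4$ gives a smooth upper bound
\begin{equation}
\sigma\le\sigma_+=\frac23\Big(1+\frac\kappa4-\frac{13\kappa^2}{96}\Big)+O(\kappa^3),
\end{equation}
which is exact at $\phi_0$. By Eq.~\eqref{stair}, a staircase with facets at $\phi_0\pm\vartheta$ has tension at most
\begin{equation}
\frac{\sigma_+(\phi_0+\vartheta)+\sigma_+(\phi_0-\vartheta)}{2\cos\vartheta}
=\frac23+\frac{\vartheta^2}{3}\Big(1+\frac{\kappa''}{4}-\frac{13\kappa'^2}{48}\Big)+O(\vartheta^3),
\end{equation}
where primes denote derivatives with respect to $\phi$ at $\phi_0$. From $\kappa=2A+2B\sin^2\phi-1$ we find $\kappa''=4(2A+B-1)$ and $\kappa'^2=4(1-2A)(2A+2B-1)$. The coefficient of $\vartheta^2$ is negative precisely when Eq.~\eqref{criterion2} holds, which completes the proof.

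As an example, take the Dy parameters $a=140\,a_0$ and $\add=130\,a_0$ of Ref.~\cite{Lee}, where $a_0$ is the Bohr radius. Equation~\eqref{criterion} then holds for all $180\,a_0\le a_{12}\le540\,a_0$. At $a_{12}=190\,a_0$, a wall tilted by $\phi_0\approx11^\circ$ is faceted, and Eq.~\eqref{ratio} shows that a horizontal wall costs at least $1.6$ times as much as a vertical one.

\section{Controlling the wall shape and the faceting transition}
We now approach the miscibility transition, where the problem can be solved. We define
\begin{equation}
\epsilon=\frac1A=\frac{\delta}{a-\add},\qquad
\Lambda=\frac{B}{A^2}=\frac{3\add\,\delta}{(a-\add)^2},\qquad
\tan\phi=t\sqrt{\frac AB},
\end{equation}
and let $\epsilon\to0$ at fixed $\Lambda>0$ and $t$. Since $A/B=\epsilon/\Lambda$, this limit also takes $a$ towards $\add$. Our main result is the following.

\emph{Let $f(t)=\dfrac{t^2}{2\Lambda}-\dfrac{3}{8(1+t^2)}$, and let $f_c$ be its convex envelope. Then}
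\begin{equation}
\frac{\sigma(G(\bm\nu))}{\cos\phi}=1+\epsilon f(t)+o(\epsilon),\qquad
\frac{\tau(\bm\nu)}{\cos\phi}=1+\epsilon f_c(t)+o(\epsilon).
\label{main}
\end{equation}

The envelope is explicit. In
\begin{equation}
f''(t)=\frac1\Lambda-\frac{3(3t^2-1)}{4(1+t^2)^3},
\end{equation}
the subtracted term has a single maximum for $t>0$, equal to $3/16$ at $t=1$. Hence $f_c=f$ for $\Lambda\le16/3$. For larger $\Lambda$, the function $f$ is concave on one interval of positive $t$ and on its mirror image. With $S=\sqrt{3\Lambda}/2$ we have the identity
\begin{equation}
f(t)-\frac{2St-S^2-1}{2\Lambda}=\frac{(t^2-St+1)^2}{2\Lambda(1+t^2)} .
\label{tangent}
\end{equation}
It exhibits a common tangent at $t_\pm=(S\pm\sqrt{S^2-4})/2$. For $t_-<t<t_+$, the right-hand side equals $f-f_c$. Both functions are even, and they agree outside $t_-<|t|<t_+$.

In physical units, the faceting transition thus occurs at
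\begin{equation}
\delta_c=\frac{16\,(a-\add)^2}{9\,\add}.
\label{threshold}
\end{equation}
Below it, no deformation improves on the planar wall at order $\epsilon$. Above it, every tilt between $\phi_-$ and $\phi_+$ is faceted, where
\begin{equation}
\tan\phi_++\tan\phi_-=\frac12\sqrt{\frac{3\delta}{a-\add}},\qquad
\tan\phi_+\tan\phi_-=\frac{a-\add}{3\add}.
\end{equation}
A staircase with these two facets is optimal at order $\epsilon$. The range of faceted angles opens as $(\delta-\delta_c)^{1/2}$.

We prove Eq.~\eqref{main} in four steps. Throughout, $C$ denotes constants that do not depend on $\epsilon$, on the state, or on the size $R$ and wave number $k$ used below.

\emph{Estimates along a line.} We write $\psi=\sqrt n\,(\cos\theta,\sin\theta)$ and $\omega(n)=2n/(1+n^2)$. We introduce two smooth, bounded functions of $\psi$,
\begin{align}
p&=\frac12+\frac{\psi_2^2-\psi_1^2}{1+n^2}=\frac{1-\omega\cos2\theta}{2},\\
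D&=\frac14|\partial_\psi p|^2=\frac{n\,\omega'^2\cos^22\theta}{4}+\frac{\omega^2\sin^22\theta}{4n}.
\end{align}
The function $p$ takes values in $[0,1]$, and equals $0$ and $1$ in the two bulk phases. We have
\begin{equation}
w^2-D\ge3mD-Cm^2,\qquad |D-p(1-p)|\le C|m|,\qquad p(1-p)\le C(D+m^2).
\label{pointwise}
\end{equation}
For $|m|\le1/2$, these inequalities follow from $w^2=\frac14n^2\sin^22\theta$, $\omega=1+O(m^2)$ and $\omega'=O(m)$. For $|m|\ge1/2$, they follow from the boundedness of $p$ and $D$.

For a line parallel to the $x$ axis that crosses the wall, we define
\begin{equation}
\bm\rho=\partial_x\psi-\tfrac12\partial_\psi p,\qquad
X=\int|\bm\rho|^2dx,\qquad N=\int D\,dx,\qquad h=\int[\Theta(x)-p]\,dx,
\end{equation}
where $\Theta$ is the step function. The quantity $h$ is the mean position of the wall on this line, and is defined whatever the shape of the wall. Completing the square and using $\int\partial_xp\,dx=1$ gives
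\begin{equation}
\int\big(|\partial_x\psi|^2+w^2\big)dx\ge1+X+\int\big(3mD-Cm^2\big)dx .
\label{line}
\end{equation}
Moreover, $\partial_xp=2D+\bm\rho\cdot\partial_\psi p$, so that
\begin{equation}
|2N-1|\le2\sqrt{NX},\qquad N\le1+X .
\label{Nbound}
\end{equation}

We need the following stability property. For any sequence of lines with $X\to0$ and $\int m^2dx\to0$,
\begin{equation}
\int|D-D_0(x-h)|\,dx\to0,\qquad D_0(x)=\tfrac14\sech^2x .
\label{stability}
\end{equation}
To see this, we move the origin to a point where $p=1/2$. By Eq.~\eqref{pointwise}, $\partial_xp-2p(1-p)\to0$ in $L^2$. Gronwall's inequality then gives $p\to p_0=1/(1+e^{-2x})$ uniformly on bounded intervals, and therefore $D\to D_0$ in $L^1$ on such intervals. Since $N\to1/2=\int D_0\,dx$, the convergence holds in $L^1(\mathbb R)$.

It remains to show that $h\to0$. The function $|\partial_xp|\le2D+2\sqrt D\,|\bm\rho|$ has a small integral outside a large interval. There $p$ stays close to $\Theta$, and $|p-\Theta|\le2p(1-p)\le C(D+m^2)$. Thus $p-p_0\to0$ in $L^1(\mathbb R)$, which gives $h\to0$ and Eq.~\eqref{stability}. Because $D$ is bounded, the convergence also holds in $L^2$.

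\emph{Planar walls and staircases.} The trial profile $\sin^2\theta=p_0$, $m=-3D_0/G$ has energy $1-3/(8G)+O(G^{-2})$, since $\int D_0^2\,dx=1/12$. Conversely, consider profiles with energy at most $1$. Equations~\eqref{line} and \eqref{Nbound}, with $3mD\ge-Gm^2/4-9D^2/G$, show that $X\to0$ and $\int m^2dx\to0$ as $G\to\infty$. By Eq.~\eqref{line} their energy is at least $1-9\int D^2dx/(2G-4C)$, and Eq.~\eqref{stability} applies. Hence
\begin{equation}
\sigma(G)=1-\frac{3}{8G}+o(1/G),
\label{weak}
\end{equation}
whose first term is the known weak-segregation tension \cite{Barankov,Schaeybroeck}.

In our limit, $G(\bm\nu)=[1+t^2+O(\epsilon)]/\epsilon$ and $1/\cos\phi=1+\epsilon t^2/(2\Lambda)+O(\epsilon^2)$. This proves the first part of Eq.~\eqref{main}. Equation~\eqref{stair} states that $\tau/\cos\phi$ is bounded by the chords of $\sigma/\cos\phi$, taken as a function of $\tan\phi$. The chord between $t_-$ and $t_+$ and its mirror image give the upper bound in the second part.

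\emph{Reduction of an arbitrary wall.} For the lower bound, we fix a straight line below $f$, so that
\begin{equation}
f(t')\ge c+\lambda t'\quad\text{for all }t'.
\label{support}
\end{equation}
We rescale $(Y,Z)=\sqrt{\epsilon/\Lambda}\,(y,z)$, $m=\epsilon\mu$ and $\bm H=\epsilon\sqrt{\epsilon/\Lambda}\,\bm\eta$. Equation~\eqref{maxwell} becomes
\begin{equation}
\partial_x\eta_x+\partial_Z\mu+\sqrt{\epsilon/\Lambda}\,(\partial_Y\eta_y+\partial_Z\eta_z)=0 .
\label{scaledmaxwell}
\end{equation}
Let $\mathcal E(Y,Z)$ be the integral over $x$ of the energy density in Eq.~\eqref{energy}, and put
\begin{equation}
j=\frac{\mathcal E-1}{\epsilon}-\lambda\,\partial_Zh,\qquad
T=\int\big(|\partial_Y\psi|^2+|\partial_Z\psi|^2\big)dx .
\end{equation}
The mean of $\mathcal E$ is the energy per area of the wall divided by $\cos\phi$. The mean of $\partial_Zh$ is $t$, because $h-z\tan\phi$ is periodic. From Eq.~\eqref{line},
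\begin{equation}
j\ge\frac X\epsilon+\frac T\Lambda-\lambda\,\partial_Zh+\int\Big[3D\mu+\Big(\frac12-C\epsilon\Big)\mu^2+\frac12|\bm\eta|^2\Big]dx .
\label{jbound}
\end{equation}
The Cauchy-Schwarz inequality gives $|\nabla h|^2\le4NT$, with the gradient taken in $(Y,Z)$. Together with $N\le1+X$ and $D^2\le CD$, this shows that for small $\epsilon$
\begin{equation}
j\ge\frac{X}{2\epsilon}+\frac{T}{2\Lambda}+\frac14\int\big(\mu^2+|\bm\eta|^2\big)dx-C .
\label{coercive}
\end{equation}

We claim that for each $\gamma>0$ there is an $R$ such that, for all sufficiently small $\epsilon$, every wall satisfies
\begin{equation}
\int_Qj\,dY\,dZ\ge(c-\gamma)R^2
\label{box}
\end{equation}
on every square $Q$ of side $R$ aligned with the axes. Averaging over the position of $Q$ then gives $\tau/\cos\phi\ge1+\epsilon(c+\lambda t-\gamma)$. The supremum of $c+\lambda t$ over all lines obeying Eq.~\eqref{support} is $f_c(t)$, so the claim completes the proof.

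Fix $R\ge1$ and suppose that Eq.~\eqref{box} fails along a sequence $\epsilon\to0$. By translation we can take $Q=(0,R)^2$ and $\int_Qh=0$. By Eq.~\eqref{coercive}, $X$ and $\int m^2dx$ tend to zero in $L^1(Q)$. Also, $\int_QT$ is bounded, and $\mu$ and $\bm\eta$ are bounded in $L^2(\mathbb R\times Q)$. Passing to subsequences, we obtain the following limits, which we denote by the same letters.

First, $\sqrt N\to1/\sqrt2$ in $L^2(Q)$ by Eq.~\eqref{Nbound}. The field $\nabla h/(2\sqrt N)$ is bounded by $\sqrt T$, so it converges weakly in $L^2(Q)$. Thus $\nabla h$ converges weakly in $L^1(Q)$, and $h$ converges almost everywhere by Rellich's theorem. The limit lies in $H^1(Q)$ and satisfies $\liminf\int_QT\ge\frac12\int_Q|\nabla h|^2$.

Second, Eq.~\eqref{stability} holds on almost every line. With $N\le1+X$, dominated convergence gives $D\to D_0(x-h)$ in $L^1(\mathbb R\times Q)$, and hence in $L^2$.

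Third, $\mu$ and $\eta_x$ converge weakly in $L^2$. By Eq.~\eqref{scaledmaxwell}, their limits obey $\partial_x\eta_x+\partial_Z\mu=0$.

Inserting these limits into Eq.~\eqref{jbound}, we find $\liminf\int_Qj\ge J$, where
\begin{equation}
J=\int_Q\Big[\frac{(\partial_Zh)^2}{2\Lambda}-\lambda\,\partial_Zh\Big]
+\int_{\mathbb R\times Q}\Big[3D_0(x-h)\,\mu+\frac{\mu^2+\eta_x^2}{2}\Big].
\end{equation}

\emph{Solution of the reduced problem.} We fix $Y$ and take the Fourier transform in $x$. The transform of $3D_0$ is $r(k)=3\pi k/[4\sinh(\pi k/2)]>0$. Since $\int(3D_0)^2dx=3/4$, the measure $dP=2r(k)^2dk/(3\pi)$ has total mass one. We write $\tilde\mu=r(k)V$ and $q=e^{-ikh}$, and use primes for $\partial_Z$. The constraint gives $|\tilde\eta_x|=r|V'|/|k|$. Furthermore, $|q|=1$, $|q'|^2=k^2h'^2$ and $i\bar qq'=kh'$. Therefore $J-cR^2=\int dY\int F_k\,dP$, with
\begin{equation}
F_k=\int_0^R\Big[\frac{|q'|^2}{2\Lambda k^2}-\frac\lambda k\,\mathrm{Re}(i\bar qq')-\Big(c+\frac38\Big)|q|^2
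+\frac38\Big(|V+q|^2+\frac{|V'|^2}{k^2}\Big)\Big]dZ .
\end{equation}
The advantage of these variables is that $F_k$ is a quadratic form in $(q,V)$ with constant coefficients. On the whole $Z$ axis it is diagonal in the plane waves $e^{-ikt'Z}$. For a plane wave with amplitudes $(q,V)$, the minimum of $|V+q|^2+t'^2|V|^2$ over $V$ is $t'^2|q|^2/(1+t'^2)$. The integrand is thus at least $[f(t')-\lambda t'-c]\,|q|^2$, which is nonnegative by Eq.~\eqref{support}.

To pass to the interval $(0,R)$, we first project $V$ onto the unit disc. This does not increase $F_k$, because $|q|=1$. We then continue $q$ and $V$ linearly to zero over a length $1/|k|$ at both ends, which adds at most $C/|k|$. Positivity on the whole axis gives $F_k\ge-C/|k|$. We also have $F_k\ge-CR$, since $h'^2/(2\Lambda)-\lambda h'$ is bounded below. Integrating the better of the two bounds over $k$ and $Y$, we obtain
\begin{equation}
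J\ge cR^2-CR\,(1+\ln R).
\end{equation}
If $R$ is chosen with $C(1+\ln R)<\gamma R$, this contradicts the failure of Eq.~\eqref{box}. Equation~\eqref{main} is proved.

The two faceting regimes that we have found are connected. \emph{For any $\gamma>0$ and $a/\add$ sufficiently close to $1$, some orientation is faceted for every $\delta$ between $(1+\gamma)\delta_c$ and $3\add$.} For $a<1.08\,\add$, Eq.~\eqref{criterion} holds at $\delta=4(a-\add)$ and at $\delta=3\add$, and so in between. It remains to treat $\epsilon\le4$.

The function $\sigma(G)$ is concave, being an infimum of affine functions, and it tends to $1$. It stays below $1$, since the profile $\sin^2\theta=p_0$ with a small density dip has energy less than $1$. It is therefore continuous and strictly increasing. With Eq.~\eqref{weak}, this gives absolute constants $C_1,C_2>0$ such that $\sigma(3A/2)-\sigma(A)\ge C_1\epsilon$ and $1-\sigma(A)\le C_2\epsilon$ for all $\epsilon\le4$.

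At $t=1$ and $A\le B$ we have $G\ge3A/2$, so the planar wall has $\sigma/\cos\phi\ge\sigma(A)+C_1\epsilon$. For $\Lambda>1$, a staircase with slopes $0$ and $\sqrt\epsilon$ gives
\begin{equation}
\frac{\tau}{\cos\phi}\le\Big(1-\frac1{\sqrt\Lambda}\Big)\sigma(A)+\sqrt{\frac{1+\epsilon}{\Lambda}}\le\sigma(A)+\frac{C_2+1/2}{\sqrt\Lambda}\,\epsilon .
\end{equation}
The staircase wins once $\Lambda$ exceeds an absolute constant $\Lambda_0$. For $\frac{16}{3}(1+\gamma)\le\Lambda\le\Lambda_0$, the parameter $\epsilon=\Lambda A/B$ is uniformly small. Equations~\eqref{stair}, \eqref{tangent} and \eqref{weak} then give faceting at $t=1$.

Faceting does not require exact symmetry between the isotopes. Suppose that $\tau<\sigma$ for some $\bm\nu$, and let the masses and the intraspecies scattering lengths differ slightly. We choose bulk densities with equal pressure across a planar wall of normal $\bm\nu$, and scale each $\psi_i$ by its bulk value. The planar energy density is again a sum of $|\psi_1'|^2$, $|\psi_2'|^2$, $w^2$ and $\frac12G(\bm\nu)m^2$, with coefficients that tend to one as the asymmetry vanishes. Its minimum therefore tends to $\sigma$. A corrugated state has the additional kernel $B(\hat k_z^2-\nu_z^2)$, which acts only on the laterally varying part of the total density. The energy of a fixed staircase is thus also continuous in the asymmetry, and the strict inequality persists. We have no quantitative estimate of the allowed asymmetry.

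We close with some estimates for experiments, which are not part of the proofs. In a sharp-interface description, Herring's construction \cite{Herring} removes the tilts between $\phi_-$ and $\phi_+$ from the equilibrium shape. A large bubble of one isotope in the other should then show two circular edges. For $a=140\,a_0$ and $\add=130\,a_0$, the asymptotic formula \eqref{threshold} gives $\delta_c\approx1.4\,a_0$. Quantum fluctuations \cite{Lima} stiffen the gas, effectively adding about $19\,a_0$ to $a-\add$ at $n_0=10^{20}\,\mathrm{m}^{-3}$. This would raise $\delta_c$ to the order of $10\,a_0$.

Facets must also be much longer than $\ell$, which is $0.4\,\mu$m at this density and $\delta=50\,a_0$. The clouds of Ref.~\cite{Duerbeck} are probably too small to show them, although the anisotropy in Eq.~\eqref{ratio} should compete with the vertical stacking favored by gravity. Nie \emph{et al.} infer $a_{11}>a_{22}$ over most of their field range, but see the core and the shell begin to exchange roles as $a_{22}$ grows \cite{Nie}. This suggests that the symmetric point can be approached.

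\section{Conclusions}
In summary, we have shown that the immiscible phase of a mixture with equal dipoles contains a faceting transition. Close to the miscibility threshold, we have obtained the tension of the optimal three-dimensional wall, the critical interspecies scattering length and the two facet angles. At finite coupling, we have proved faceting in an explicit parameter range relevant to Dy. The exact tension of tilted walls and the exact phase boundary at finite coupling remain open, as does the quantitative effect of a trap or of a sizable difference between $a_{11}$ and $a_{22}$. Since Eq.~\eqref{threshold} can be crossed by varying $a_{12}$ alone, the broad interspecies resonance of $^{162}$Dy and $^{164}$Dy is a natural tool for a search in larger samples.

\end{document}
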